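\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\baselineskip=17pt

\title[Factoring positive compact operators]{Positive Compact Operators Need Not Factor Through Reflexive Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a positive compact operator between separable Banach lattices that does not factor through any reflexive Banach lattice, even if arbitrary bounded factors are allowed. This solves the factorization problem of Aliprantis and Burkinshaw for compact operators, whose weakly compact counterpart was solved by Talagrand. The versions of the problem with positive factors have negative answers already on classical function spaces. As an application, we obtain a positive commutator $AB-BA$ of positive operators, with $B$ compact, that lies outside the closed linear span of the commutators of compact operators.
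\end{abstract}

\maketitle

\section{Introduction}

By an {\it operator} we mean a bounded linear map between Banach spaces. An operator $T\colon E\to F$ {\it factors through} a Banach space $G$ if $T=RS$ for some operators $S\colon E\to G$ and $R\colon G\to F$, which are called the {\it factors}. If $E$ and $F$ are Banach lattices, then $T$ is {\it positive} when $Tu\ge0$ for all $u\ge 0$, and $T\le T'$ means that $T'-T$ is positive. For other terminology we refer to \cite{AlBu} and \cite{LT}.

Our starting point is the following theorem, which is contained in \cite[Corollary 3.2]{Dr} and was found independently in \cite{Ga}.

\begin{thm}
\label{commutator}
Suppose that positive operators $A$ and $B$ on a Banach lattice satisfy $AB\ge BA$. If $A$ or $B$ is compact, then $C=AB-BA$ is quasi-nilpotent.
\end{thm}

For two compact operators this had been proved in \cite{BDFRZ}. One may ask whether every operator $C$ as in Theorem \ref{commutator} can be rewritten as a commutator of two compact operators. On a separable infinite-dimensional complex Hilbert space this is so if positivity is disregarded, since by a recent preprint \cite{Liu} all compact operators there are such commutators. (For representations by commutators of positive operators, see \cite{DK}.) On Banach lattices the question leads to an older and more basic one about factorization.

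Every compact operator factors through a reflexive Banach space with compact factors \cite{Fi, Jo}, and every weakly compact operator factors through a reflexive Banach space \cite{DFJP}. Aliprantis and Burkinshaw \cite{AB84} took up the problem of whether these theorems remain true within the class of Banach lattices. One of their main results reads as follows.

\begin{thm}
\label{product}
An operator that factors through a Banach lattice with weakly compact factors also factors through a reflexive Banach lattice.
\end{thm}

In particular, the square of a compact or weakly compact operator on a Banach lattice has such a factorization. For a single weakly compact operator the problem was settled by Talagrand \cite{Ta}.

\begin{thm}
\label{Talagrand}
There is a weakly compact operator from $l^1$ to $C[0,1]$ that does not factor through a reflexive Banach lattice.
\end{thm}

Talagrand's operator is not compact. For a positive compact operator $T$ between Banach lattices, the problem consists of three successive questions which, as far as we know, have remained open.
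\begin{enumerate}[(1)]
\item Does $T$ factor through a reflexive Banach lattice?
\item If it does, can the factors be chosen positive?
\item If they can, can they be chosen both positive and compact?
\end{enumerate}

We show that all three answers are negative. The main result, Theorem \ref{main}, gives a positive compact operator that is not even a norm limit of operators factoring through reflexive Banach lattices. The same construction answers (2) on spaces of $L^2$-valued functions (Theorem \ref{positive}) and (3) on $L^2[0,1]$ (Theorem \ref{Hilbert}). The question about commutators is answered in Corollary \ref{cor}.

Two ideas in the proof come from the approximation problem. We use a convergent sequence of trace-like functionals, as Enflo \cite{En} did, and we make it converge by means of lattice norms built from transversal partitions, as Szankowski \cite{Sz} did. Szankowski's lattice can be taken reflexive, so a further ingredient is needed. We apply his idea to a whole family of compact Markov operators, twisted by Hadamard matrices. Reflexivity allows us to differentiate the factors with respect to the parameters of this family, and the twist then forces the limiting trace to vanish.

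\section{Preliminaries}

We work with real scalars. The results pass to complexifications, because a complex Banach lattice with real part $G$ is isomorphic, as a real space, to the Banach lattice $G\oplus G$.

A separable reflexive Banach lattice has order continuous norm and a weak unit. Therefore the next theorem is a special case of \cite[Theorem 1.b.14]{LT}.

\begin{thm}
\label{representation}
Let $G$ be a nonzero separable reflexive Banach lattice. Then there is a probability space $\Omega$ such that $G$ and $G^*$ can be identified with ideals of $L^1(\Omega)$, the inclusions being continuous and the duality being given by $\langle f,g\rangle=\int_\Omega fg$. In particular, $\int_\Omega|fg|\le\|f\|_G\|g\|_{G^*}$.
\end{thm}

Reflexive spaces have the Radon--Nikod\'ym property, which we use in the following form (see \cite[Chapter III]{DU}).

\begin{thm}
\label{RNP}
Let $K$ be a probability space and $G$ a reflexive Banach space. Every operator from $L^1(K)$ to $G$ has the form $\varphi\mapsto\int_K\varphi(s)g(s)\,ds$ for a bounded strongly measurable function $g\colon K\to G$, which is unique up to a null set.
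\end{thm}

Two classical inequalities will be needed. Let $\bE$ denote the average over all choices of signs $\theta_k=\pm1$. For finitely many real numbers $c_k$, Khintchine's inequality gives
\begin{equation}
\label{Khintchine}
\max_k|c_k|\le\Big(\sum_k c_k^2\Big)^{1/2}\le 2\,\bE\Big|\sum_k\theta_kc_k\Big| .
\end{equation}
Let $\bF_q$ be the field with $q$ elements, and let $\sigma\cdot\tau\in\bF_2$ be the standard bilinear form on $\bF_2^d$. The matrix $(2^{-d/2}(-1)^{\sigma\cdot\tau})_{\sigma,\tau}$ is orthogonal. Hence, for vectors $a_\sigma$ and $b_\tau$ in a Euclidean space,
\begin{equation}
\label{Hadamard}
\Big|4^{-d}\sum_{\sigma,\tau\in\bF_2^d}(-1)^{\sigma\cdot\tau}\langle a_\sigma,b_\tau\rangle\Big|\le 2^{-d/2}\max_\sigma|a_\sigma|\,\max_\tau|b_\tau| .
\end{equation}

We now introduce the objects common to all our examples. For $n\ge0$ put $q_n=2^{20n^2}$. For $n\ge1$ let $V_n=\bF_{q_n}^2$ be the plane over $\bF_{q_n}$. Fix a basis of $V_n$ over $\bF_2$, and denote its first vector by $e_n$. The coordinates $v^{(p)}\in\bF_2$, $1\le p\le 40n^2$, of $v\in V_n$ in this basis are called the {\it bits} of $v$. Fix a set $I_n\subseteq\bF_{q_n}$ with $n$ elements, and put
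$$ X_n=\{\text{affine maps from }\bF_{q_n}\text{ to }V_n\},\qquad Y_n=I_n\times V_n,\qquad K_n=\bF_2^{n^2}. $$
Here an affine map is one of the form $i\mapsto v+iv'$ with $v,v'\in V_n$. It is determined by its values at any two distinct points, and these values can be prescribed arbitrarily. Thus, for a uniformly chosen $\xi\in X_n$, the vectors $\xi(i)$, $i\in I_n$, are uniformly distributed and pairwise independent.

The compact spaces $X=\prod_n X_n$, $Y=\prod_n Y_n$ and $K=\prod_n K_n$ carry the products of the uniform probability measures. We write $x=(x_n)$ for points of $X$, $y=((i_n,v_n))$ for points of $Y$, and $s=(s_n)$, $t=(t_n)$ for points of $K$. Consider the equations
\begin{equation}
x_n(i_n)=v_n+(s_n\cdot t_n)e_n . \tag{$*_n$}
\end{equation}
Given $s,t\in K$, choose $x\in X$ and $i_n\in I_n$ $(n\ge1)$ independently and uniformly, and define $v_n$ by $(*_n)$. Let $\pi_{s,t}$ be the distribution of the resulting pair $(x,y)$. Its marginals are the given measures on $X$ and $Y$, and the triples $(x_n,i_n,v_n)$, $n\ge1$, are independent. The formula
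$$ \int_Y (P_{s,t}f)(y)\,g(y)\,dy=\int_{X\times Y} f(x)g(y)\,d\pi_{s,t} $$
defines a positive contraction $P_{s,t}\colon L^2(X)\to L^2(Y)$. We put $(P_sf)(t,y)=(P_{s,t}f)(y)$. If $f$ depends only on the first $N$ coordinates of $x$, then $(P_sf)(t,y)$ depends only on the first $N$ coordinates of $s$, $t$ and $y$. Let $Q_N$ be the orthogonal projection of $L^2(X)$ onto the space of such functions $f$.

\begin{lem}
\label{Markov}
For all $s,t\in K$ and $N\ge1$ we have $\|P_{s,t}(I-Q_N)\|\le N^{-1/2}$. Moreover, $\{P_sf: s\in K,\ \|f\|_2\le1\}$ is a totally bounded subset of $C(K;L^2(Y))$.
\end{lem}

\begin{proof}
The operator $P_{s,t}$ is the tensor product of the operators $M_n\colon L^2(X_n)\to L^2(Y_n)$, where $(M_nf)(i,v)$ is the mean of $f$ over $\{\xi\in X_n:\xi(i)=v+(s_n\cdot t_n)e_n\}$. Each $M_n$ preserves constants and means. Let $f\in L^2(X_n)$ have mean zero, and let $f_i$ be its orthogonal projection onto the space of mean zero functions of $\xi(i)$. By pairwise independence these spaces are mutually orthogonal, and so
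$$ \|M_nf\|_2^2=\frac1n\sum_{i\in I_n}\|f_i\|_2^2\le\frac1n\|f\|_2^2 . $$
Now $L^2(X)$ is the orthogonal sum, over the finite sets $J$ of positive integers, of the spaces $\bigotimes_{n\in J}L^2_0(X_n)$, where $L^2_0$ denotes the functions of mean zero. The operator $P_{s,t}$ maps each summand into the corresponding summand of $L^2(Y)$, with norm at most $\prod_{n\in J}n^{-1/2}$. This proves the first assertion. The second one follows, since for fixed $N$ the functions $P_sQ_Nf$ with $s\in K$ and $\|f\|_2\le1$ form a bounded subset of a finite-dimensional subspace of $C(K;L^2(Y))$.
\end{proof}

Let $D(\,\cdot\,)$ denote the vector lattice of locally constant functions, that is, of functions depending on finitely many coordinates. Define a positive linear map
\begin{equation}
\label{T}
T\colon D(K\times X)\to D(K\times Y),\qquad Tu=\int_K P_s\big(u(s,\cdot)\big)\,ds .
\end{equation}
Let $E$ and $F$ be the completions of $D(K\times X)$ and $D(K\times Y)$ in some lattice norms. They are separable Banach lattices. We call the pair $(E,F)$ {\it admissible} if, for all $u\in D(K\times X)$, $w\in D(K\times Y)$ and all finite partitions $(U_k)$ of $K$ into clopen sets,
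\begin{align*}
\|u\|_E&\le\int_K\|u(s,\cdot)\|_\infty\,ds, & \|u\|_E&=\sum_k\|1_{U_k}u\|_E,\\
\|w\|_F&\ge\sup_{t\in K}\|w(t,\cdot)\|_1, & \|w\|_F&=\max_k\|1_{U_k}w\|_F .
\end{align*}
In this case integration against $w\in D(K\times Y)$ defines a functional on $F$, and
$$ \|w\|_{F^*}\le\int_K\|w(t,\cdot)\|_\infty\,dt,\qquad \|w\|_{F^*}=\sum_k\|1_{U_k}w\|_{F^*}. $$
We equip
$$ \cD=D(K\times X\times K\times Y)=D(K\times X)\otimes D(K\times Y) $$
with the projective norm
$$ \|z\|_\wedge=\inf\Big\{\sum_k\|u_k\|_E\|w_k\|_{F^*}: z=\sum_k u_k\otimes w_k\Big\}. $$
Every operator $H\colon E\to F$ acts linearly on $\cD$ by $\langle H,u\otimes w\rangle=\langle Hu,w\rangle$, and $|\langle H,z\rangle|\le\|H\|\|z\|_\wedge$.

Let $Z_n$ be the set of points $(s,x,t,y)$ satisfying $(*_1),\dots,(*_n)$, and let $z_n\in\cD$ be its indicator function. Let $z_n'\in\cD$ be equal to $z_n$ where the two sides of $(*_{n+1})$ have the same first bit, and to $-z_n$ elsewhere. If $T$ extends to an operator from $E$ to $F$, then $\langle T,z\rangle=\iiint z\,d\pi_{s,t}\,ds\,dt$ for all $z\in\cD$, whence
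\begin{equation}
\label{one}
\langle T,z_n\rangle=\langle T,z_n'\rangle=\langle T,1\rangle=1 .
\end{equation}

The next proposition contains everything that we need to know about factorizations through reflexive Banach lattices.

\begin{prop}
\label{key}
Let $(E,F)$ be an admissible pair, let $G$ be a reflexive Banach lattice, and let $S\colon E\to G$ and $R\colon G\to F$ be operators. Then there exist a probability measure $\mu$ and a linear map $\Theta\colon\cD\to L^1(\mu)$ such that
\begin{enumerate}[{\rm (a)}]
\item $\int\Theta z\,d\mu=\langle RS,z\rangle$ and $\|\Theta z\|_1\le\|R\|\|S\|\|z\|_\wedge$ for all $z\in\cD$;
\item $\Theta$ is positive if $R$ and $S$ are positive;
\item if $\Theta z_n'$ converges in $L^1(\mu)$ to a function $\zeta$, then $\int\zeta\,d\mu=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $S\ne0$. Replacing $G$ by the closed sublattice generated by $S(E)$, we may also assume that $G$ is separable, and we represent it as in Theorem \ref{representation}.

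Let $u\in D(K\times X)$ and $w\in D(K\times Y)$. By admissibility, the maps $\varphi\mapsto S(\varphi u)$ and $\varphi\mapsto R^*(\varphi w)$ extend from $D(K)$ to operators on $L^1(K)$. Theorem \ref{RNP} provides functions $\tilde Su\colon K\to G$ and $\tilde Rw\colon K\to G^*$ such that
$$ S(\varphi u)=\int_K\varphi\,\tilde Su\,ds,\qquad R^*(\varphi w)=\int_K\varphi\,\tilde Rw\,dt\qquad(\varphi\in D(K)). $$
By uniqueness, $\tilde S$ and $\tilde R$ are linear and commute with multiplication by functions from $D(K)$. Since the locally constant functions are dense in $L^1(K;G)$, we have
\begin{equation}
\label{variation}
\int_K\|\tilde Su\|_G\,ds=\sup_{(U_k)}\sum_k\|S(1_{U_k}u)\|_G\le\|S\|\|u\|_E ,
\end{equation}
the supremum being taken over the finite clopen partitions of $K$. In the same way, $\int_K\|\tilde Rw\|_{G^*}\,dt\le\|R\|\|w\|_{F^*}$.

We regard $\tilde Su$ and $\tilde Rw$ as elements of $L^1(K;L^1(\Omega))=L^1(K\times\Omega)$. Let $\mu$ be the product measure on $K\times K\times\Omega$, and define
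$$ \Theta(u\otimes w)(s,t,\omega)=(\tilde Su)(s,\omega)\,(\tilde Rw)(t,\omega). $$
Assertion (a) follows from the last two estimates, Theorem \ref{representation} and Fubini's theorem. If $S$ and $R$ are positive, then so are $\tilde S$ and $\tilde R$. This gives (b), as every nonnegative element of $\cD$ is a sum of tensors $u\otimes w$ with $u,w\ge0$.

To prove (c), put $\chi(v)=(-1)^{v^{(1)}}$ and fix $n$. For $\bi\in I_1\times\dots\times I_{n+1}$ and $\bv\in V_1\times\dots\times V_n$ define
\begin{align*}
f_{\bi,\bv}(x)&=\begin{cases}\chi(x_{n+1}(\bi_{n+1})) &\text{if } (x_k(\bi_k))_{k\le n}=\bv,\\ 0&\text{otherwise,}\end{cases}\\
g_{\bi,\bv}(y)&=\begin{cases}\chi(v_{n+1}) &\text{if } (i_k)_{k\le n+1}=\bi\text{ and }(v_k)_{k\le n}=\bv,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
We view them as functions on $K\times X$ and $K\times Y$ that are constant in the first variable. With $h(s,t)=((s_k\cdot t_k)e_k)_{k\le n}$ we have
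$$ z_n'(s,x,t,y)=(-1)^{s_{n+1}\cdot t_{n+1}}\sum_{\bi,\bv}f_{\bi,\bv+h(s,t)}(x)\,g_{\bi,\bv}(y). $$
Consider the functions $a_n=(\tilde Sf_{\bi,\bv})_{\bi,\bv}$ and $b_n=(\tilde Rg_{\bi,\bv})_{\bi,\bv}$ on $K\times\Omega$, with values in a Euclidean space. Since $\Theta$ commutes with multiplication by functions from $D(K\times K)$,
\begin{equation}
\label{oscillation}
(\Theta z_n')(s,t,\omega)=(-1)^{s_{n+1}\cdot t_{n+1}}\big\langle O_{s,t}\,a_n(s,\omega),\,b_n(t,\omega)\big\rangle ,
\end{equation}
where $O_{s,t}$ is a permutation matrix depending only on the first $n$ coordinates of $s$ and $t$.

For fixed $\bi$ the functions $f_{\bi,\bv}$ have disjoint supports, so $\|\sum_\bv\theta_\bv f_{\bi,\bv}\|_E\le1$ for all signs $\theta_\bv$. By \eqref{Khintchine}, \eqref{variation} and the continuity of the inclusion $G\subseteq L^1(\Omega)$,
$$ \int_{K\times\Omega}\Big(\sum_\bv|\tilde Sf_{\bi,\bv}|^2\Big)^{1/2}\le 2\,\bE\int_{K\times\Omega}\Big|\tilde S\Big(\sum_\bv\theta_\bv f_{\bi,\bv}\Big)\Big|\le c , $$
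where $c$ is independent of $n$ and $\bi$. Summing over $\bi$, we get $\int|a_n|\le c\,(n+1)!$. An estimate of the same form holds for $b_n$. Therefore the functions
$$ a=\sum_{n=1}^\infty\frac{|a_n|}{2^n(n+1)!},\qquad b=\sum_{n=1}^\infty\frac{|b_n|}{2^n(n+1)!} $$
are finite almost everywhere on $K\times\Omega$.

For $L>0$, let $\varphi_L(s,\omega)$ and $\psi_L(t,\omega)$ be the indicator functions of the sets $\{a\le L\}$ and $\{b\le L\}$. Multiply \eqref{oscillation} by $\varphi_L\psi_L$ and integrate first with respect to $s_{n+1}$ and $t_{n+1}$, all other variables being fixed. The matrix $O_{s,t}$ is then constant, and the vectors $\varphi_La_n$ and $\psi_Lb_n$ have length at most $2^n(n+1)!\,L$. Hence \eqref{Hadamard} yields
$$ \Big|\int\varphi_L\psi_L\,\Theta z_n'\,d\mu\Big|\le 2^{-(n+1)^2/2}\big(2^n(n+1)!\,L\big)^2 . $$
The right-hand side tends to $0$ as $n\to\infty$, and so $\int\varphi_L\psi_L\zeta\,d\mu=0$. Letting $L\to\infty$, we obtain (c) by dominated convergence.
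\end{proof}

\section{Results}

We begin with the answer to question (1).

\begin{thm}
\label{main}
There exist separable Banach lattices $E$ and $F$ and a positive compact operator $T\colon E\to F$ that does not factor through any reflexive Banach lattice. More precisely, there is a bounded linear functional $\beta$ on the space of all operators from $E$ to $F$ such that $\beta(T)=1$, while $\beta(H)=0$ for every $H$ that factors through a reflexive Banach lattice.
\end{thm}

\begin{proof}
We will find an admissible pair for which the map \eqref{T} is compact and $(z_n)$ is a Cauchy sequence with $\|z_n-z_n'\|_\wedge\to0$.

\smallskip
{\it Step 1. Two families of sets.}
For $n\ge1$, a {\it label} of level $n$ is an element $\lambda=(\sigma,\tau,j,p,\varepsilon)$ of
$$ K_{n+1}\times K_{n+1}\times I_{n+1}\times\{1,\dots,40(n+1)^2\}\times\bF_2 . $$
The number of labels is $4^{(n+1)^2}\cdot 80(n+1)^3\le2^{8n^2}2^{10n^2}<q_n$. We can therefore assign distinct directions in the plane $V_n$ to distinct labels. An affine line with the direction assigned to $\lambda$ is called a {\it $\lambda$-line}. The $q_n$ different $\lambda$-lines partition $V_n$, and two lines with different labels meet in exactly one point. For a $\lambda$-line $\ell$ and $i\in I_n$ put
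\begin{align*}
\Gamma(\lambda,\ell,i)&=\{x\in X: x_n(i)\in\ell,\ x_{n+1}(j)^{(p)}=\varepsilon\},\\
\Delta(\lambda,\ell)&=\{y\in Y: v_n\in\ell,\ i_{n+1}=j,\ (v_{n+1}+(\sigma\cdot\tau)e_{n+1})^{(p)}\ne\varepsilon\}.
\end{align*}
These sets have measure at most $1/q_n$. Let $\cX_n(s)$ consist of the sets $\Gamma(\lambda,\ell,i)$ of level $n$ with $\sigma=s_{n+1}$, and let $\cY_n(t)$ consist of the sets $\Delta(\lambda,\ell)$ of level $n$ with $\tau=t_{n+1}$. Put also $\cX_0(s)=\{X\}$ and $\cY_0(t)=\{Y\}$. We claim that, for all $s,t\in K$ and $m,n\ge0$,
\begin{equation}
\label{transversal}
\pi_{s,t}(\Gamma\times\Delta)\le\frac1{q_mq_n}\qquad(\Gamma\in\cX_m(s),\ \Delta\in\cY_n(t)).
\end{equation}

This is clear if $m=0$ or $n=0$. If $m$ and $n$ are positive and distinct, it follows from the independence of $x_m$ and $v_n$. Let $m=n\ge1$, $\Gamma=\Gamma(\lambda,\ell,i)$ and $\Delta=\Delta(\lambda',\ell')$. If $\lambda=\lambda'$, then this label has $\sigma=s_{n+1}$ and $\tau=t_{n+1}$. Thus $(*_{n+1})$ fails in the $p$-th bit everywhere on $\Gamma\times\Delta$, and $\pi_{s,t}(\Gamma\times\Delta)=0$. If $\lambda\ne\lambda'$, we condition on $i_n$ and consider the event that $x_n(i)\in\ell$ and $v_n\in\ell'$. For $i_n\ne i$ it has probability $q_n^{-2}$ by pairwise independence. For $i_n=i$ it says that $x_n(i)$ is the only common point of $\ell$ and $\ell'+(s_n\cdot t_n)e_n$, so its probability is again $q_n^{-2}$. This proves \eqref{transversal}.

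\smallskip
{\it Step 2. The lattices.}
For $s\in K$ and $f\in D(X)$, let $\|f\|_{(s)}$ be the infimum of the sums $\sum_kc_k$ over all finite majorizations
$$ |f|\le\sum_kc_k\,q_{n_k}^{3/4}\,1_{\Gamma_k},\qquad c_k\ge0,\quad n_k\ge 0,\quad \Gamma_k\in\cX_{n_k}(s). $$
This is a lattice norm with $\|f\|_1\le\|f\|_{(s)}\le\|f\|_\infty$. It is upper semicontinuous in $s$, because $\cX_n(s)$ depends only on $s_{n+1}$. Let $E$ and $F$ be the completions of $D(K\times X)$ and $D(K\times Y)$ in the lattice norms
\begin{align*}
\|u\|_E&=\int_K\|u(s,\cdot)\|_{(s)}\,ds,\\
\|w\|_F&=\sup\Big\{q_n^{3/4}\int_\Delta|w(t,y)|\,dy:\ t\in K,\ n\ge0,\ \Delta\in\cY_n(t)\Big\}.
\end{align*}
The last supremum is at most $\|w\|_\infty$, and the pair $(E,F)$ is clearly admissible.

\smallskip
{\it Step 3. Compactness.}
Let $W_m$ be the set of all functions $P_sf$, where $s\in K$, $f\in D(X)$ and $|f|\le q_m^{3/4}1_\Gamma$ for some $\Gamma\in\cX_m(s)$. Put $W=\bigcup_{m\ge0}W_m$. By \eqref{transversal},
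$$ q_n^{3/4}\int_\Delta|w(t,y)|\,dy\le(q_mq_n)^{-1/4}\qquad(w\in W_m,\ t\in K,\ \Delta\in\cY_n(t)). $$
Fix $N$. The elements of $\bigcup_{m\ge N}W_m$ have norm at most $q_N^{-1/4}$ in $F$. Treating the levels $n\ge N$ and $n<N$ separately, we also see that
$$ \|w-w'\|_F\le\max\Big\{2q_N^{-1/4},\ q_N\sup_{t\in K}\|w(t,\cdot)-w'(t,\cdot)\|_2\Big\}\qquad(w,w'\in W). $$
By Lemma \ref{Markov}, the set $\bigcup_{m<N}W_m$ is totally bounded in $C(K;L^2(Y))$. Hence $W$ has a finite $2q_N^{-1/4}$-net in $F$. As $N$ is arbitrary, $W$ is totally bounded in $F$, and its closed convex hull $\widehat W$ is compact.

The Riesz decomposition property of $D(X)$ shows that $P_sf\in\|f\|_{(s)}\widehat W$ for all $s\in K$ and $f\in D(X)$. Integrating, we get $Tu\in\|u\|_E\widehat W$ for all $u\in D(K\times X)$. Thus $T$ extends to a positive compact operator from $E$ to $F$.

\smallskip
{\it Step 4. The tensors $z_n$.}
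Put $\delta_n=80(n+1)^2(n+1)!\,q_n^{-1/2}$, so that $\sum_n\delta_n<\infty$. We claim that
\begin{equation}
\label{Cauchy}
\|z_n-z_{n+1}\|_\wedge\le\delta_n\quad\text{and}\quad\|z_n-z_n'\|_\wedge\le2\delta_n\qquad(n\ge1).
\end{equation}
Partition $Z_n\setminus Z_{n+1}$ into pieces by prescribing the following data:
\begin{itemize}
\item the first $n+1$ coordinates of $s$ and of $t$, which confines $s$ and $t$ to cylinder sets $U$ and $U'$;
\item the indices $i_1,\dots,i_{n+1}$;
\item the first position $p$ at which the bits of the two sides of $(*_{n+1})$ differ, and the bit $\varepsilon=x_{n+1}(i_{n+1})^{(p)}$;
\item the $\lambda$-line $\ell$ containing $x_n(i_n)$, where $\lambda=(s_{n+1},t_{n+1},i_{n+1},p,\varepsilon)$.
\end{itemize}
Fix one piece, and put
$$ \Gamma=\Gamma(\lambda,\ell,i_n),\qquad \Delta=\Delta\big(\lambda,\ell+(s_n\cdot t_n)e_n\big). $$
Then $\Gamma\in\cX_n(s)$ for all $s\in U$, and $\Delta\in\cY_n(t)$ for all $t\in U'$. Let $\Delta'$ be the set of points of $\Delta$ that have the prescribed indices $i_1,\dots,i_n$. Let $\Phi(x)$ be the list consisting of the left-hand sides of $(*_1),\dots,(*_n)$ and the first $p-1$ bits of the left-hand side of $(*_{n+1})$, and let $\Psi(y)$ be the corresponding list for the right-hand sides. With the data fixed, these are indeed functions of $x$ alone and of $y$ alone, and the piece is exactly
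$$ \{(s,x,t,y)\in U\times\Gamma\times U'\times\Delta':\Phi(x)=\Psi(y)\}. $$
Attach an independent random sign $\theta_\kappa$ to each possible list $\kappa$. The indicator function of the piece equals
$$ \bE\Big[\big(1_U(s)1_\Gamma(x)\theta_{\Phi(x)}\big)\big(1_{U'}(t)1_{\Delta'}(y)\theta_{\Psi(y)}\big)\Big]. $$
Writing $|U|$ for the measure of $U$, the first factor has norm at most $|U|q_n^{-3/4}$ in $E$, and the second has norm at most $|U'|q_n^{-3/4}$ in $F^*$. So the projective norm of the indicator function is at most $|U||U'|q_n^{-3/2}$.

For given $U$ and $U'$ there are at most $(n+1)!\cdot40(n+1)^2\cdot2\cdot q_n$ pieces, and $\sum_{U,U'}|U||U'|=1$. Hence the indicator function of any union of pieces has projective norm at most $\delta_n$. Now $z_n-z_{n+1}$ is the indicator function of the union of all pieces, and $\frac12(z_n-z_n')$ is that of the union of the pieces with $p=1$. This proves \eqref{Cauchy}.

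\smallskip
{\it Step 5. The functional.}
By \eqref{Cauchy}, the formula $\beta(H)=\lim_n\langle H,z_n\rangle$ defines a bounded linear functional, and $\beta(T)=1$ by \eqref{one}. Suppose that $H=RS$ is a factorization through a reflexive Banach lattice, and let $\Theta$ be as in Proposition \ref{key}. By \eqref{Cauchy} and part (a) of that proposition, the sequences $(\Theta z_n)$ and $(\Theta z_n')$ converge in $L^1(\mu)$ to the same function $\zeta$. Parts (a) and (c) now give
$$ \beta(H)=\lim_{n\to\infty}\int\Theta z_n\,d\mu=\int\zeta\,d\mu=0 . \qedhere $$
\end{proof}

The lattice $F$ above fails the approximation property, since $\beta$ vanishes on the operators of finite rank. For questions (2) and (3), classical spaces suffice.

\begin{thm}
\label{positive}
There is a positive compact operator from $L^1(K;L^2(X))$ to $C(K;L^2(Y))$ that factors through a reflexive Banach lattice, but has no such factorization with positive factors.
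\end{thm}

\begin{proof}
These two lattices form an admissible pair, and \eqref{T} extends to a positive contraction $T$ between them. Let $Q_N$ act in the variable $x$. By Lemma \ref{Markov} we have $\|T-TQ_N\|\le N^{-1/2}$, and the range of $TQ_N$ lies in the finite-dimensional sublattice of functions of the first $N$ coordinates of $t$ and $y$. Thus $T$ is compact. Taking $N=16^k$, we can write $T=\sum_kT_k$, where $\|T_k\|=O(4^{-k})$ and $T_k$ has its range in a finite-dimensional sublattice $F_k$. The maps $u\mapsto(2^kT_ku)_k$ and $(w_k)_k\mapsto\sum_k2^{-k}w_k$ factor $T$ through the $l^2$-sum of the lattices $F_k$, which is reflexive.

Suppose that $T=RS$ is a factorization through a reflexive Banach lattice with $R$ and $S$ positive. Then the map $\Theta$ of Proposition \ref{key} is positive, so $\Theta(1-z_n')\ge0$. By \eqref{one}, this function has integral $0$. Hence $\Theta z_n'=\Theta1$ for all $n$, while $\int\Theta1\,d\mu=1$. This contradicts Proposition \ref{key}(c).
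\end{proof}

The next example was suggested by Rudin's measure that is carried by an independent set and has Fourier transform vanishing at infinity \cite{Ru}. The counting argument in its proof is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{thm}
\label{Hilbert}
There is a positive compact operator $P$ on $L^2[0,1]$ such that the inequality $P\le RS$ fails for every Banach lattice $G$ and all positive compact operators $S\colon L^2[0,1]\to G$ and $R\colon G\to L^2[0,1]$.
\end{thm}

\begin{proof}
Both $L^2(X)$ and $L^2(Y)$ are lattice isometric to $L^2[0,1]$. Take $P=P_{0,0}$, which is compact by Lemma \ref{Markov}, and suppose that $P\le RS$. By Kakutani's theorem, the ideal of $G$ generated by $S1$ can be identified with a space $C(\Omega)$, with $S1$ corresponding to the constant function $1$. The functional $R^*1$ restricts to a finite positive measure $\nu$ on $\Omega$.

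Fix $n$. For $\xi\in X_n$ and $\eta\in Y_n$, let $1_\xi$ and $1_\eta$ be the indicator functions of $\{x:x_n=\xi\}$ and $\{y:(i_n,v_n)=\eta\}$. Put $\alpha_\xi=S1_\xi\in C(\Omega)$, and let $\gamma_\eta$ be the density with respect to $\nu$ of the restriction of $R^*1_\eta$. These functions are nonnegative, and $\sum_\xi\alpha_\xi=\sum_\eta\gamma_\eta=1$ almost everywhere. Write $\xi\sim\eta$ if $\eta=(i,\xi(i))$ for some $i\in I_n$. Two distinct affine maps agree in at most one point, so they are related to at most one common $\eta$. Separating the diagonal terms of the square, we obtain
$$ \Big(\sum_{\xi\sim\eta}\alpha_\xi\gamma_\eta\Big)^2\le\sum_\eta\gamma_\eta\Big(\sum_{\xi:\,\xi\sim\eta}\alpha_\xi\Big)^2\le\max_\xi\alpha_\xi+\max_\eta\gamma_\eta . $$
On the other hand,
$$ 1=\sum_{\xi\sim\eta}\langle P1_\xi,1_\eta\rangle\le\sum_{\xi\sim\eta}\langle S1_\xi,R^*1_\eta\rangle=\int_\Omega\sum_{\xi\sim\eta}\alpha_\xi\gamma_\eta\,d\nu . $$
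Put $f_\theta=\sum_\xi\theta_\xi1_\xi$ and $g_\theta=\sum_\eta\theta_\eta1_\eta$. The Cauchy--Schwarz inequality and \eqref{Khintchine} give
\begin{align*}
1&\le\nu(\Omega)\int_\Omega\big(\max_\xi\alpha_\xi+\max_\eta\gamma_\eta\big)\,d\nu\\
&\le2\nu(\Omega)\big(\|R^*1\|\,\bE\|Sf_\theta\|+\|S1\|\,\bE\|R^*g_\theta\|\big).
\end{align*}
We have $\|f_\theta\|_2=1$ and $\bE|\int_X f_\theta|\le({\rm card}\,X_n)^{-1/2}$. The spaces of mean zero functions of $x_n$ are mutually orthogonal, so the norms of the restrictions of the compact operator $S$ to them tend to $0$. It follows that $\bE\|Sf_\theta\|\to0$ as $n\to\infty$. Likewise $\bE\|R^*g_\theta\|\to0$, and we have a contradiction.
\end{proof}

Finally, we return to positive commutators. The following corollary shows that Theorem \ref{commutator} covers operators $C$ that cannot be obtained from two compact operators.

\begin{cor}
\label{cor}
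In each of the following cases there are a positive operator $A$ and a positive compact operator $B$ whose commutator $C=AB-BA$ is positive and has the stated property.
\begin{enumerate}[{\rm (a)}]
\item On a suitable separable Banach lattice, $C$ does not belong to the closed linear span of the commutators of pairs of weakly compact operators.
\item On $L^2[0,1]$, $C$ is not a commutator of two positive compact operators.
\end{enumerate}
\end{cor}

\begin{proof}
Let $T\colon E\to F$ and $\beta$ be as in Theorem \ref{main}. On $E\oplus F$ define $A(u,w)=(0,w)$ and $B(u,w)=(0,Tu)$. Then $AB=B$ and $BA=0$, so that $C=B\ge0$. Let $J\colon E\to E\oplus F$ and $\Pi\colon E\oplus F\to F$ be the canonical maps. By Theorem \ref{product}, the bounded functional $H\mapsto\beta(\Pi HJ)$ vanishes on every product of two weakly compact operators on $E\oplus F$. Its value at $C$ is $1$, which proves (a).

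For (b), apply the same construction to the operator $P$ of Theorem \ref{Hilbert}, and identify $L^2[0,1]\oplus L^2[0,1]$ with $L^2[0,1]$. If $C=A'B'-B'A'$ with $A'$ and $B'$ positive and compact, then $P=\Pi CJ\le(\Pi A')(B'J)$, which is impossible.
\end{proof}

The operator $B$ in part (a) also shows that the square cannot be dispensed with in the consequence of Theorem \ref{product} mentioned in the introduction, even for positive compact operators.

\begin{thebibliography}{99}

\bibitem{AB84} C. D. Aliprantis and O. Burkinshaw, {\it Factoring compact and weakly compact operators through reflexive Banach lattices}, Trans. Amer. Math. Soc. 283 (1984), 369--381.

\bibitem{AlBu} C. D. Aliprantis and O. Burkinshaw, {\it Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{BDFRZ} J. Bra\v{c}i\v{c}, R. Drnov\v{s}ek, Y. B. Farforovskaya, E. L. Rabkin and J. Zem\'anek, {\it On positive commutators}, Positivity 14 (2010), 431--439.

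\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, {\it Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., {\it Vector Measures}, Math. Surveys 15, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{Dr} R. Drnov\v{s}ek, {\it Once more on positive commutators}, Studia Math. 211 (2012), 241--245.

\bibitem{DK} R. Drnov\v{s}ek and M. Kandi\'c, {\it Positive operators as commutators of positive operators}, Studia Math. 245 (2019), 185--200.

\bibitem{En} P. Enflo, {\it A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{Fi} T. Figiel, {\it Factorization of compact operators and applications to the approximation problem}, Studia Math. 45 (1973), 191--210.

\bibitem{Ga} N. Gao, {\it On commuting and semi-commuting positive operators}, Proc. Amer. Math. Soc. 142 (2014), 2733--2745.

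\bibitem{Jo} W. B. Johnson, {\it Factoring compact operators}, Israel J. Math. 9 (1971), 337--345.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, {\it On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II. Function Spaces}, Springer, Berlin, 1979.

\bibitem{Liu} Z. Liu, {\it Every compact operator is a commutator of compact operators}, preprint, 2026, arXiv:2609.20672.

\bibitem{Ru} W. Rudin, {\it Fourier--Stieltjes transforms of measures on independent sets}, Bull. Amer. Math. Soc. 66 (1960), 199--202.

\bibitem{Sz} A. Szankowski, {\it A Banach lattice without the approximation property}, Israel J. Math. 24 (1976), 329--337.

\bibitem{Ta} M. Talagrand, {\it Some weakly compact operators between Banach lattices do not factor through reflexive Banach lattices}, Proc. Amer. Math. Soc. 96 (1986), 95--102.

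\end{thebibliography}

\end{document}
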